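\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\tor}{tor}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Kulikov's problem on direct sums of groups of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification 20K35, 20K40, 03E35, 03E75}

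\begin{abstract}
Every group of extensions $\Ext(A,B)$ of abelian groups is cotorsion. We show that the converse is consistent with ZFC: there is a model in which every cotorsion group, whatever its cardinality, is isomorphic to some $\Ext(A,B)$. No large cardinals are needed. In this model the direct sum of two groups of extensions is again a group of extensions, whereas in the constructible universe it need not be. Hence Kulikov's Problem 1.65 in the Kourovka Notebook is undecidable in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Whenever a functor is used to produce invariants, one would like to know which values it takes. For $\Hom$ on abelian groups there is nothing to ask, since $G\cong\Hom(\Z,G)$. For $\Ext$ there is a classical restriction: $C=\Ext(A,B)$ is always cotorsion, that is, $\Ext(\Q,C)=0$. Every reduced cotorsion group $R$ does occur, because $R\cong\Ext(\Q/\Z,R)$, and so do many divisible groups. The difficulty is to prescribe the reduced part and the divisible part at the same time. One cannot just add two realizations, since $\Ext(A\oplus A',B\oplus B')$ has two unwanted summands. In the first issue of the Kourovka Notebook, in 1965, Kulikov asked whether the class of groups of extensions is closed under direct sums \cite[Problem 1.65]{KN}. The problem is listed as unsolved in the issue of 2026.

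The closest earlier work concerns $\Ext(A,\Z)$ for torsion-free $A$. Its structure in G\"odel's universe ($V=L$) was determined in \cite{HHS}, \cite{MRS} and \cite{SS2}, and Eklof and Huber \cite{EH} studied the rank of $\Ext(A,B)$ for other groups $B$. In the opposite direction, Shelah \cite{S1} proved that any given countable divisible group is consistently of the form $\Ext(A,\Z)$. Eklof and Shelah \cite{ES2} obtained related results for groups $A$ with trivial dual.

In this paper we prove that it is consistent with ZFC that \emph{every} cotorsion group is a group of extensions (Theorem \ref{main}). So the classical restriction is the only one provable in ZFC, and the answer to Kulikov's question is consistently yes. The methods of \cite{HHS} and \cite{EH} give the answer no if $V=L$. We include this argument in order to conclude that the problem is undecidable.

As in \cite{S1}, we add a group generically and then split its extensions one at a time, sparing those which we want to keep. The forcing of \cite{S1} works on $\omega_1$ and has countable supports. We have to work at arbitrarily large cardinals, and with coefficient groups which may be mixed. The main new difficulty is that unwanted splittings might appear at inverse limits of uncountable cofinality. We exclude this in Lemma \ref{uncountable} by a prediction argument on that cofinality, using a form of Shelah's Black Box. The use of trees of conditions over a singular cardinal is due to Shelah \cite{S2}, \cite{S3}. Uniformization forcings were put together by class iteration in \cite{ES1} and \cite{SS1}.

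Throughout, ``group'' means abelian group. We use \cite{F} and \cite{EM} for group theory and \cite{C} for iterated forcing. The group of $p$-adic integers is denoted by $J_p$.

\section{Groups of extensions}

In this section we reduce the realization problem to coefficient groups of cardinality at most $2^{\aleph_0}$, and we describe an obstruction in $L$.

\begin{definition}
A group is a {\rm group of extensions} if it is isomorphic to $\Ext(A,B)$ for some groups $A$ and $B$.
\end{definition}

\begin{question}[Kulikov]\label{question}
Is the direct sum of two groups of extensions always a group of extensions?
\end{question}

A subset of a group is \emph{unbounded} if no positive integer annihilates it. Call a group $K$ \emph{full} if it is the $\Z$-adic completion of a countable group and $mK\neq mlK$ for all $m\geq1$ and $l\geq2$. A full group is reduced, cotorsion and unbounded. In its $\Z$-adic topology it is separable and completely metrizable.

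\begin{lemma}\label{reduction}
For every reduced cotorsion group $R$ there is a full group $K$ with the following property. If $f:K\to\Q$ is an epimorphism and $A$ is torsion-free, then $R\oplus\Ext(A,\ker f)$ is a group of extensions.
\end{lemma}

\begin{proof}
We use the structure theory in \cite[\S\S 40, 54]{F}. Write $R=\prod_pR_p$ as the product of its $p$-adic components. If $R_p$ is unbounded, put $R_p^*=R_p$ and $T_p=\Z(p^\infty)$. If $R_p$ has exponent $p^n$ with $n\geq0$, write $R_p=R_p'\oplus\Z/p^n\Z$ and put $R_p^*=R_p'\oplus J_p$ and $T_p=\Z/p^n\Z$. In both cases $\Ext(T_p,R_p^*)\cong R_p$. Hence $\Ext(T,R^*)\cong R$ for $T=\bigoplus T_p$ and $R^*=\prod R_p^*$.

Since $R_p^*$ is reduced and unbounded, $R_p^*/p^\omega R_p^*$ is unbounded. This quotient is the completion of a direct sum of cyclic $J_p$-modules. So it has a summand $K_p$ which is either $J_p$ or the completion of a countable unbounded direct sum of cyclic $p$-groups. Then $K=\prod K_p$ is full, and we have an epimorphism $R^*\to K$. Its kernel is cotorsion, because $R^*$ is cotorsion and $K$ is reduced.

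Let $B^*\subseteq R^*$ be the preimage of $\ker f$. As $A$ is torsion-free, $\Ext(A,B^*)\cong\Ext(A,\ker f)$. As $R^*/B^*\cong\Q$, we also have $\Ext(T,B^*)\cong\Ext(T,R^*)$. Thus $\Ext(T\oplus A,B^*)$ is the required group.
\end{proof}

The next two results follow the pattern of \cite{HHS} and \cite{EH}. A \emph{filtration} of a group of regular uncountable cardinality $\sigma$ is a continuous chain of length $\sigma$ of smaller subgroups, starting at $0$, whose union is the group.

\begin{lemma}[$V=L$]\label{many}
Let $G$ have regular uncountable cardinality $\sigma>|B|$. Suppose that $G$ has a filtration with $\Ext(G_{\alpha+1}/G_\alpha,B)\neq0$ for all $\alpha$ in a stationary set $E$. Then $|\Ext(G,B)|>\sigma$.
\end{lemma}

\begin{proof}
Take a free resolution $G=F/U$ associated with the filtration \cite[XII.1.4]{EM}. Thus $F=\bigoplus F_\alpha$ and $U=\bigoplus U_\alpha$ with summands of size less than $\sigma$, we have $U_\alpha\subseteq\bigoplus_{\beta\leq\alpha}F_\beta$, and the projection $U_\alpha\to F_\alpha$ is a free resolution of $G_{\alpha+1}/G_\alpha$.

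Let $\varphi_i:U\to B$ ($i<\sigma$) be homomorphisms. Split $E$ into stationary sets $E_i$ ($i<\sigma$), and use $\Diamond(E_i)$ to predict the restrictions of homomorphisms $F\to B$ to $\bigoplus_{\beta<\alpha}F_\beta$. For $\alpha\in E_i$, the maps $U_\alpha\to B$ induced by extensions of the prediction form a coset of the image of $\Hom(F_\alpha,B)$, which is a proper subgroup of $\Hom(U_\alpha,B)$. Define $\varphi:U\to B$ so that $(\varphi-\varphi_i)\res U_\alpha$ always lies outside this coset. Then no $\varphi-\varphi_i$ extends to $F$.
\end{proof}

\begin{proposition}[$V=L$]\label{inL}
If $|B|\leq\aleph_1$, then $|\Ext(A,B)|\neq\aleph_\omega$ for every group $A$.
\end{proposition}

\begin{proof}
Under $V=L$, a group $G$ satisfies $\Ext(G,B)=0$ if and only if it is the union of a continuous chain, starting at $0$, whose factors $H$ satisfy $|H|\leq\aleph_1$ and $\Ext(H,B)=0$; see \cite{ET}. Suppose that $\sigma=|G|>\aleph_1$ and $\Ext(G,B)\neq0$, while $\Ext(G',B)=0$ for all subgroups $G'$ of smaller cardinality. By Shelah's singular compactness theorem \cite[\S IV.3]{EM}, applied to such chains, $\sigma$ is regular. By Eklof's lemma \cite[XII.1.5]{EM}, $G$ has a filtration as in Lemma \ref{many}. So $|\Ext(G,B)|>\sigma$.

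Now assume $|\Ext(A,B)|=\aleph_\omega$, and let $\nu=\aleph_n$ with $n\geq1$. We claim that some subgroup $A_n$ of $A$ satisfies $|A_n|<\aleph_\omega$ and $|\Ext(A_n,B)|>\nu$. If $A'\subseteq A$ has size at most $\nu$, then $|\Ext(A',B)|\leq\nu^+$, so $\Ext(A/A',B)\neq0$. Choose $A''/A'\subseteq A/A'$ of least cardinality $\sigma$ with $\Ext(A''/A',B)\neq0$. If $\sigma\leq\nu$ for every $A'$, iterate this step $\nu^+$ times and apply Lemma \ref{many} to the union. If $\sigma>\nu$ for some $A'$, then
\[ |\Ext(A''/A',B)|>\sigma\geq|\Hom(A',B)| \]
by the first paragraph. Hence $\sigma<|\Ext(A'',B)|\leq\aleph_\omega$, and we take $A_n=A''$.

Passing to finite sums, we may assume that the $A_n$ increase. The groups $\Ext(A_n,B)$ form a tower of epimorphisms, and their cardinalities are less than $\aleph_\omega$ with supremum $\aleph_\omega$. By K\"onig's theorem the inverse limit has more than $\aleph_\omega$ elements. But $\Ext(A,B)$ maps onto it.
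\end{proof}

\section{Admissible pairs}

Let $K$ be a full group. A \emph{null sequence} is a sequence $k=\langle k_n:n<\omega\rangle$ of positive integers such that every positive integer divides almost all $k_n$. Then $\sum k_ny_n$ converges in $K$ for all $y_n\in K$.

\begin{definition}
A subset of $K$ is {\rm large} if it is compact and has uncountable image in $K/\tor(K)$. The pair $(K,f)$ is {\rm admissible} if $f:K\to\Q$ is an epimorphism which is not constant on any large set.
\end{definition}

\begin{lemma}\label{large}
\begin{enumerate}
\item Let $\sigma:2^\omega\to K$ be continuous. If no multiple $m\sigma$ with $m\geq1$ is constant on a non-empty open set, then $\rg(\sigma)$ is large.
\item If $Y\subseteq K$ is unbounded and $k$ is null, then $\{\sum k_ny_n:y_n\in Y\cup\{0\}\}$ contains a large set.
\item If CH holds, then $(K,f)$ is admissible for some $f$.
\end{enumerate}
\end{lemma}

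\begin{proof}
(i) Otherwise countably many closed sets $\{z:m\sigma(z)=mv\}$ cover $2^\omega$, contrary to Baire's theorem.

(ii) Choose $n_0<n_1<\cdots$ and $y_j\in Y$ as follows. Given $n_j$, pick $y_j$ with $j!\,k_{n_j}y_j\neq0$. Then pick $l$ with $j!\,k_{n_j}y_j\notin lK$, and $n_{j+1}$ such that $l$ divides $k_n$ for all $n\geq n_{j+1}$. Put $\sigma(z)=\sum_jz(j)k_{n_j}y_j$. If $z$ and $z'$ first differ at $j$, then $j!\,\sigma(z)\neq j!\,\sigma(z')$. So (i) applies.

(iii) Large sets exist by (ii). List them, allowing repetitions, as $X_i$ ($i<\omega_1$). Recursively choose $u_i,v_i\in X_i$ so that all these elements are independent modulo torsion. Send the $u_i$ to $0$ and the $v_i$ onto $\Q\setminus\{0\}$, and extend to $K$ by the injectivity of $\Q$.
\end{proof}

From now on $(K,f)$ is admissible and $B=\ker f$. Since $K/B$ is divisible, $K=B+lK$ for all $l\geq1$. Note that for $b_n\in B$ the number $f(\sum k_nb_n)$ does not depend on any finite set of terms.

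\begin{lemma}\label{correct}
For every null sequence $k$ and every $e\in\Q$ there are $b_n\in B$ with $f(\sum k_nb_n)=e$.
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that $k_n$ divides $k_{n+1}$. Choose $y_0\in K$ with $f(k_0y_0)=e$, and write recursively $y_n=b_n+(k_{n+1}/k_n)y_{n+1}$ with $b_n\in B$. Then $\sum k_nb_n=k_0y_0$.
\end{proof}

Let $\lambda$ be an uncountable cardinal and $\Lambda$ the set of successor ordinals below $\lambda$. A \emph{ladder} on $\delta<\lambda$ is a strictly increasing map $\omega\to\Lambda$ with supremum $\delta$. Suppose that $S\subseteq\lambda$ and that each $\delta\in S$ carries a ladder $\eta_\delta$ and a null sequence $k_\delta$. Define a homomorphism $\partial:B^\Lambda\to\Q^S$ by
\[ \partial\psi(\delta)=f\Big(\sum_nk_{\delta,n}\,\psi(\eta_\delta(n))\Big). \]

\begin{lemma}\label{group}
There is a torsion-free group $A$ with $\Ext(A,B)\cong\Q^S/\rg(\partial)$.
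\end{lemma}

\begin{proof}
Let $F\subseteq\Z^\Lambda$ be generated by the unit vectors $x_\xi$, and put $y_\delta=\sum_nk_{\delta,n}x_{\eta_\delta(n)}\in\Z^\Lambda$. Let $A$ be the pure closure of $F+\sum_\delta\Z y_\delta$ in $\Z^\Lambda$. Then $A/F$ is a $\Q$-vector space with basis $\{y_\delta+F:\delta\in S\}$.

As $K$ is reduced and cotorsion, $\Ext(A,B)\cong\Hom(A,\Q)/f\Hom(A,K)$, and each $\psi\in K^\Lambda$ determines a unique homomorphism $A\to K$ with $x_\xi\mapsto\psi(\xi)$. By continuity it sends $y_\delta$ to $\sum k_{\delta,n}\psi(\eta_\delta(n))$. Since $f$ is onto, every class is represented by an element of $\Hom(A/F,\Q)=\Q^S$. Such an element represents $0$ exactly if it equals $\partial\psi$ for some $\psi\in B^\Lambda$.
\end{proof}

\section{The uniformization}

In this section we assume CH and fix a strong limit cardinal $\mu>\aleph_0$ of cofinality $\omega$ such that
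\begin{equation}\label{arithmetic}
\kappa=\mu^+=2^\mu,\qquad\lambda=\kappa^+=2^\kappa,\qquad\lambda^+=2^\lambda.
\end{equation}
We also fix a free group $W$ of rank at most $\mu$. Our forcing adds $S$, $\eta_\delta$ and $k_\delta$ as above, together with homomorphisms $c_\delta:W\to\Q$. It then uniformizes colourings $e_\eps\in\Q^S$ one after another, in the sense that it adds $\psi_\eps$ with $\partial\psi_\eps=e_\eps$.

The posets $P_\alpha$ ($1\leq\alpha\leq\lambda^+$) are defined recursively from $P_\eps$-names $\dot e_\eps$ ($1\leq\eps<\lambda^+$) for elements of $\Q^S$. For the moment these names are arbitrary. We call a pair $(\eps,\xi)$ the \emph{cell} in \emph{row} $\eps$ and \emph{column} $\xi$. If $p$ is a function on a set of cells, then $u^p_\eps$ is the set of $\xi$ for which $p(\eps,\xi)$ is defined, and $p\res\beta$ is the restriction of $p$ to the rows below $\beta$.

\begin{definition}\label{conditions}
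A condition in $P_\alpha$ is a partial function $p$ on $\alpha\times\lambda$ of size at most $\mu$ with the following properties.
\begin{enumerate}
\item Each $u^p_\eps$ is closed in $\lambda$ and is contained in $u^p_0$.
\item Each $p(0,\delta)$ is either $0$ or a {\rm label} $(\eta_\delta,k_\delta,c_\delta)$, consisting of a ladder on $\delta$, a null sequence and an element of $\Hom(W,\Q)$. Let $S^p$ be the set of labelled $\delta$. The ladders $\eta_\delta$ $(\delta\in S^p)$ have pairwise disjoint tails.
\item If $\delta\in S^p\cap u^p_\eps$, then $\rg(\eta_\delta)\subseteq u^p_\eps$.
\item If $1\leq\eps<\alpha$, then $p\res\eps\in P_\eps$, row $\eps$ takes values in $B$, and for all $\delta\in S^p\cap u^p_\eps$
\[ p\res\eps\Vdash\dot e_\eps(\delta)=f\Big(\sum_nk_{\delta,n}\,p(\eps,\eta_\delta(n))\Big). \]
\end{enumerate}
A condition $q$ is stronger than $p$ if $q\supseteq p$. We call $p$ {\rm rectangular} if each $u^p_\eps$ is empty or equal to $u^p_0$.
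\end{definition}

Here ``pairwise disjoint tails'' means that the ranges can be made pairwise disjoint by deleting a finite set from each. We shall often use that a ladder on $\delta$ has finite intersection with any closed set which omits $\delta$.

By a \emph{model} we mean an elementary submodel $M$ of $H(\chi)$, with $\chi$ large and regular, which has size $\kappa$, is closed under $\mu$-sequences and contains all the data above. Then $M\cap\lambda$ is an ordinal of cofinality $\kappa$, and $B$ and $\Hom(W,\Q)$ are subsets of $M$. So $p\cap M$ is the restriction of $p$ to the cells in $M$, and it is an element of $M$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $p,q\in P_\alpha$ agree on their common cells, then $p\cup q\in P_\alpha$. In particular $P_\beta$ is a complete suborder of $P_\alpha$ for $\beta<\alpha$.
\item If $M$ is a model and $p\in P_\alpha$, then $p\cap M\in P_\alpha$. If moreover $\alpha\in M$ and $p$ forces a statement with parameters in $M$, then $p\cap M$ forces it.
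\item $P_\alpha$ has the $\lambda$-chain condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is an induction on $\alpha$. For clause (ii) of the definition, note that the ladders on points of $S^q\setminus u^p_0$ meet $u^p_0$ in finite sets.

(ii) Again use induction. Clauses (i)--(iii) are clear for $p\cap M$, and clause (iv) for $\eps\in M$ follows from the second assertion for $P_\eps$. Every extension of $p\cap M$ which belongs to $M$ is a subset of $M$, and so is compatible with $p$ by (i). By elementarity this gives the second assertion.

(iii) By the last argument, a maximal antichain which is an element of a model $M\ni\alpha$ is a subset of $M$.
\end{proof}

Let $\langle p_i:i<\zeta\rangle$ be an increasing sequence of rectangular conditions, where $\zeta<\kappa$ is a limit. We obtain $\lim p_i$ from $\bigcup p_i$ by closing the domain of each row and giving the value $0$ to the new cells. The sequence is \emph{smooth} if $p_j\supseteq\lim_{i<j}p_i$ for all limits $j<\zeta$.

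\begin{lemma}\label{smooth}
The limit of a smooth sequence is a rectangular condition.
\end{lemma}

\begin{proof}
No new label occurs. Any labelled point and any non-empty row occur together in some $p_i$, which gives clauses (iii) and (iv). If $\delta$ is first labelled in $p_j$, then by smoothness $\delta$ is not in the closure of $\bigcup_{i<j}u_0^{p_i}$, so a tail of $\eta_\delta$ avoids this set. Intersecting with the disjoint tails provided by $p_j$ gives clause (ii).
\end{proof}

We need to handle many alternative conditions at once.

\begin{definition}
A {\rm parameter} has a non-empty set of possible values and an ordinal {\rm level}, which is at least $1$. If $t$ assigns values to a set of parameters, then $t\res\beta$ is its restriction to those of level less than $\beta$.

Consider a set of parameters with at most $\mu$ assignments. A {\rm family} in $P_\alpha$ gives a condition $q_t\in P_\alpha$ for each assignment $t$, in such a way that $q_t\res\beta$ depends only on $t\res\beta$, for all $\beta\leq\alpha$. If $M$ is a model or $M=\emptyset$, the family is {\rm over $M$} if $q_t\cap M$ does not depend on $t$. This common part is then called its {\rm root}.
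\end{definition}

All members of a family have the same row $0$. Taking limits of smooth sequences, member by member, preserves the property of being a family over $M$.

\begin{lemma}\label{dense}
Let $(q_t)$ be a family in $P_\alpha$ over $M$, and let at most $\mu$ dense open subsets of $P_\alpha$ be given. Then there is a family $(q'_t)$ over $M$, with the same parameters, such that each $q'_t$ is rectangular, extends $q_t$ and lies in all the given sets.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Suppose first that no dense sets are given. For $\alpha=1$ there is nothing to do.

Let $\alpha=\gamma+1>1$. Apply the induction hypothesis $\omega$ times and take limits. This extends $(q_t\res\gamma)$ to a rectangular family $(s_t)$ over $M$ such that each $s_t$ decides $\dot e_\gamma(\delta)$ for all its labelled points $\delta$. Let $u$ be the domain of its row $0$. Suppose that $v\subseteq v'\subseteq u$ are closed and contain the ladders of their labelled points. Then a row on $v$ which satisfies the equations in clause (iv) extends to such a row on $v'$. Indeed, the ladders on points of $v'\setminus v$ have disjoint tails outside $v$, and Lemma \ref{correct} applies to each tail.

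If $\gamma\in M$, first extend the part of row $\gamma$ lying in $M$ to $u\cap M$. This can be done independently of $t$, because the required values are decided by the root, by Lemma \ref{basic}(ii). Then, whether or not $\gamma\in M$, extend the whole row to $u$ by a choice depending only on $t\res\alpha$.

Let $\alpha$ be a limit. If the rows used by the family are bounded in $\alpha$, the induction hypothesis applies. Otherwise there is a continuous cofinal sequence $\langle\alpha_i\rangle$ of length at most $\mu$. Build rectangular families $(s^i_t)$ in $P_{\alpha_i}$ over $M$ which extend $(q_t\res\alpha_i)$. At successor steps apply the induction hypothesis to $(s^i_t\cup q_t\res\alpha_{i+1})$. At limit steps, and at the end, take limits.

It remains to meet the dense sets. By Lemma \ref{smooth} it is enough to treat one set and one assignment $t_0$. Choose $s\supseteq q_{t_0}$ in this set, and let $\beta_t\leq\alpha$ be maximal with $t\res\beta_t=t_0\res\beta_t$. By Lemma \ref{basic} the functions $q_t\cup(s\res\beta_t)\cup(s\cap M)$ form a family over $M$. Make it rectangular by the first part.
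\end{proof}

In particular the rectangular conditions are dense. By Lemma \ref{smooth}, $P_\alpha$ is $(\mu+1)$-strategically closed. Any cell $(\eps,x)$ with $x\in\Lambda$ can be added to a condition, together with $(0,x)$. So for $\eps\geq1$ the generic row $\eps$ gives a function $\psi_\eps\in B^\Lambda$, and $\partial\psi_\eps=e_\eps$.

Now fix a $P_\alpha$-name $\dot\psi$ for an element of $B^\Lambda$ and a model $M$ containing $\alpha$ and $\dot\psi$.

\begin{definition}
A {\rm block} is a family $(q_t)$ in $P_\alpha$ together with a point $x\in\Lambda\setminus M$ such that each $q_t$ forces a value $\Theta(t)$ for $\dot\psi(x)$.

A {\rm block system} consists of blocks $(q^n_t)$, $x_n$, $\Theta_n$ $(n<\omega)$, which may share parameters, and of a set $a\subseteq M\cap[1,\alpha)$ of size at most $\mu$, such that
\begin{enumerate}
\item for each assignment $t$ to all the parameters, $r_t=q^n_t\cap M$ does not depend on $n$;
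\item $a$ contains every non-zero row in $M$ used by some $q^n_t$.
\end{enumerate}
For $\eps\in a$ put $t_\eps(n)=q^n_t(\eps,x_n)$ if this is defined, and $t_\eps(n)=0$ otherwise.
\end{definition}

The next result places independent copies of the blocks along a new ladder.

\begin{proposition}\label{ladder}
Suppose we are given a block system, a null sequence $k$, $c\in\Hom(W,\Q)$ and $\xi\in M\cap\lambda$. Let $\beta\in M\cap[1,\alpha]$, and let $\dot g$ be a $P_\beta$-name for an element of $\Q^S$. Then there are $\delta>\xi$, rationals $e_\eps(t)$ $(\eps\in a)$ depending only on $t\res\eps$, and rationals $g(t)$ depending only on $t\res\beta$, with the following property. Call $t$ {\rm legal} if
\begin{equation}\label{legal}
f\Big(\sum_nk_nt_\eps(n)\Big)=e_\eps(t)
\end{equation}
for all $\eps\in a$. For every legal $t$, some extension of $r_t$ forces
\[ \delta\in S,\qquad c_\delta=c,\qquad\dot g(\delta)=g(t),\qquad\partial\dot\psi(\delta)=f\Big(\sum_nk_n\Theta_n(t)\Big). \]
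\end{proposition}

\begin{proof}
Let $U_n$ consist of $x_n$ and the columns used by the $n$th block, and let $I_n$ be the set of rows used by it. The sets $U=M\cap\bigcup U_n$ and $I=a\cup\{0,\beta,\alpha\}$ belong to $M$. A \emph{copy} of the $n$th block is given by a pair $\pi$ of strictly increasing maps $U_n\cup U\to\lambda$ and $I_n\cup I\to\alpha+1$, fixing $U$ and $I$ pointwise, such that $\pi(x_n)\in\Lambda$ and each $\pi(q^n_t)$ is a condition forcing $\dot\psi(\pi(x_n))=\Theta_n(t)$. Here $\pi$ acts on cells and on ladders.

Replace the rows and columns by their positions in $I_n\cup I$ and $U_n\cup U$. The resulting description of the conditions $q^n_t$ and their values $\Theta_n(t)$ has size at most $\mu$ and belongs to $M$. The identity is a copy whose columns outside $U$ lie above all ordinals in $M\cap\lambda$, and whose rows outside $I$ avoid $M$. By elementarity we can therefore choose copies $\pi_n$ with ranges in $M$, one after another, so that
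\begin{itemize}
\item $\pi_n[U_n\setminus U]$ lies strictly above $\xi$, $\sup U$ and the supremum of the columns of the earlier copies;
\item the sets $\pi_n[I_n\setminus I]$ are pairwise disjoint.
\end{itemize}
Put $\eta(n)=\pi_n(x_n)$ and $\delta=\sup_n\eta(n)$. For fixed $t$, any two of the conditions $\pi_n(q^n_t)$ overlap exactly in $r_t$. Let $p_t$ be their union, with the label $(\eta,k,c)$ at $(0,\delta)$ and the value $0$ at all remaining cells of $(a\cup\{0\})\times(\rg(\eta)\cup\{\delta\})$. For $\eps\in I$ the function $p_t\res\eps$ depends only on $t\res\eps$.

The function $p_t$ satisfies clauses (i)--(iii) of Definition \ref{conditions}. Indeed, a row outside $a\cup\{0\}$ comes from a single copy, and the only new limit point in the other rows is $\delta$. The ladders of the $n$th copy on points outside $U$ have disjoint tails in $\pi_n[U_n\setminus U]\setminus\{\eta(n)\}$. Moreover, each equation in clause (iv) at a point other than $\delta$ is forced by the corresponding restriction of one of the copies. So only the equations at $(\eps,\delta)$ with $\eps\in a$ are missing.

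We proceed by recursion on $\eps\in I\setminus\{0\}$. For each $t$ which satisfies \eqref{legal} at all rows in $a\cap\eps$, we choose a rectangular $s_\eps(t)\in P_\eps$ which contains $p_t\res\eps$ and depends only on $t\res\eps$. Let $s$ be the last of the earlier conditions $s_{\eps'}(t)$, or their limit if there is no last one, or $\emptyset$ at the first step. Then $s\cup p_t\res\eps$ is a condition. For at most one row $\eps'\in a$ is added to $s$, and in that case $s=s_{\eps'}(t)$ and the missing equation is \eqref{legal} for $\eps'$. Extend this condition to a rectangular $s_\eps(t)$ which forces a value $e_\eps(t)$ for $\dot e_\eps(\delta)$ if $\eps\in a$, and a value $g(t)$ for $\dot g(\delta)$ if $\eps=\beta$. For all other $t$ let these numbers be $0$. If $t$ is legal, then $s_\alpha(t)$ is as required.
\end{proof}

\section{The Forcing Theorem}

We first describe the plan. Write a given divisible group as $D=W/N$. The labels $c_\delta$ define a map $W\to\Q^S$. We uniformize every colouring unless this visibly makes some element of $W\setminus N$ trivial in $\Q^S/\rg(\partial)$. The work lies in showing that no such element becomes trivial for any other reason.

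\begin{theorem}\label{forcing}
If ZFC is consistent, then so is ZFC $+$ CH together with the following statement. For every full group $K$ there is an epimorphism $f:K\to\Q$ such that every divisible group is isomorphic to $\Ext(A,\ker f)$ for some torsion-free $A$.
\end{theorem}

We treat one divisible group at a time, and we need a prediction principle in the ground model.

\begin{definition}
For regular $\theta>\aleph_0$, the principle ${\rm BB}(\theta)$ says that there are a set $E\subseteq\theta$ of limit ordinals, strictly increasing cofinal maps $\nu_\zeta:\omega\to\zeta$ and maps $h_\zeta:\omega\to\omega_1$ $(\zeta\in E)$ such that
\begin{enumerate}
\item for each $i<\theta$, the sets $\{\nu_\zeta\res n:n<\omega\}$ with $\zeta\leq i$ can be made pairwise disjoint by deleting a finite set from each;
\item for each $h:\theta^{<\omega}\to\omega_1$ there is $\zeta\in E$ with $h(\nu_\zeta\res n)=h_\zeta(n)$ for all $n$.
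\end{enumerate}
\end{definition}

\begin{lemma}\label{bb}
If $V=L$, then ${\rm BB}(\theta)$ holds for every uncountable successor cardinal $\theta$. Witnesses to ${\rm BB}(\theta)$ retain properties {\rm(i)} and {\rm(ii)} after $(\omega+1)$-strategically closed forcing.
\end{lemma}

\begin{proof}
By Jensen \cite{J} there is a non-reflecting stationary set $E\subseteq\theta$ of ordinals of cofinality $\omega$, and $\Diamond(E)$ holds. Choose the $\nu_\zeta$ arbitrarily. Non-reflection gives (i) by the usual induction on $i$, and $\Diamond(E)$ gives (ii).

Property (i) is upward absolute. Given a condition and a name $\dot h$, choose stronger conditions $p_\tau$ ($\tau\in\theta^{<\omega}$) such that $p_\tau$ decides $\dot h(\tau)$ and the strategy is followed along every branch. Apply (ii) to the decided values, and take a common extension of the conditions $p_{\nu_\zeta\res n}$.
\end{proof}

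\begin{theorem}\label{single}
Assume CH. Let $\mu>\aleph_0$ be a strong limit cardinal of cofinality $\omega$ satisfying \eqref{arithmetic}, and suppose that ${\rm BB}(\theta)$ holds for all regular uncountable $\theta<\mu$. Let $(K,f)$ be admissible and let $D$ be divisible with $|D|\leq\mu$. Then $W$ and the names $\dot e_\eps$ can be chosen so that $P_{\lambda^+}$ forces $\Q^S/\rg(\partial)\cong D$.
\end{theorem}

We first check that this suffices.

\begin{proof}[Proof of Theorem \ref{forcing}]
Start with a model of $V=L$ without inaccessible cardinals. List all pairs consisting of an admissible pair and a divisible group as $((K_j,f_j),D_j)$, where $j$ runs through the ordinals. We define an iteration $\langle R_j\rangle$, taking inverse limits at all limit ordinals.

At stage $j$ choose a strong limit cardinal $\mu_j$ of cofinality $\omega$ above $\aleph_0$, $|R_j|$, $|D_j|$ and all earlier $\mu_i$. The forcing $R_j$ is $(\omega+1)$-strategically closed and has size less than $\mu_j$. So by Lemma \ref{bb} the hypotheses of Theorem \ref{single} hold in the extension by $R_j$. Note that $(K_j,f_j)$ stays admissible, since no countable sequences are added. Force with the poset of Theorem \ref{single}.

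Strategic closure is preserved by iterations with inverse limits (see \cite[\S7]{C}). Hence the tail of the iteration from stage $j$ on is $(\mu_j+1)$-strategically closed. A class iteration whose tails are arbitrarily distributive preserves ZFC \cite[Lemma 10]{RW}. The tail after stage $j$ adds no $\mu_{j+1}$-sequences, so it does not change the group $\Q^S/\rg(\partial)\cong D_j$ of stage $j$. By Lemma \ref{group}, $D_j\cong\Ext(A,\ker f_j)$ for some torsion-free $A$ in the final model.

Finally, the iteration adds no countable sequences of ordinals, so CH holds. A full group is determined by a countable group, and a divisible group by a countable sequence of cardinals. Thus all such groups are isomorphic to groups in $L$. Lemma \ref{large}(iii), applied in $L$, finishes the proof.
\end{proof}

We turn to Theorem \ref{single}, whose hypotheses are now in force. For the next three lemmas fix $1\leq\beta<\alpha\leq\lambda^+$, a $P_\alpha$-name $\dot\psi$ for an element of $B^\Lambda$, a $P_\beta$-name $\dot g$ for an element of $\Q^S$, a condition $p\in P_\alpha$ and $\xi<\lambda$ such that
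\begin{equation}\label{hyp}
p\Vdash\partial\dot\psi=\dot g\ \text{ on }S\setminus\xi.
\end{equation}
Let $M$ be a model containing these objects. For any block system with $p\subseteq r_t$ for all $t$, and any null sequence $k$, Proposition \ref{ladder} shows that
\begin{equation}\label{constant}
\text{for legal }t,\quad f\Big(\sum_nk_n\Theta_n(t)\Big)\ \text{ depends only on }t\res\beta.
\end{equation}

Legal assignments are produced as follows. Let $b\subseteq M\cap[1,\alpha)$ have size less than $\mu$, let $x\in\Lambda\setminus M$, and let $q$ be a condition with no cell in $b\times\{x\}$. For each $\eps\in b$ take a new parameter of level $\eps$ with values in $B$. There are fewer than $\mu$ assignments. Add the cell $(0,x)$ to $q$ if it is missing, and put the value of the parameter for $\eps$ into the cell $(\eps,x)$. By Lemma \ref{dense} this family extends to a rectangular block over $M$ at $x$. We call it a \emph{correction block for $b$} extending $q$.

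Suppose we have a condition $r\in M$, and possibly countably many blocks over $M$ whose roots are contained in $r$. We can then construct correction blocks $C_n$ ($n<\omega$), where $C_0$ extends $r$ and $C_{n+1}$ extends the root of $C_n$. At the same time we choose increasing sets $b_n\subseteq M\cap[1,\alpha)$ of size less than $\mu$, with $b_n$ chosen before $C_n$. Since $\cf(\mu)=\omega$, bookkeeping ensures that $a=\bigcup b_n$ contains all non-zero rows in $M$ used by any of the blocks. Adding the limit of the roots to all members of all blocks gives a block system. In each application we shall say for which sets the $C_n$ are correction blocks.

If every $\eps\in a$ is corrected in infinitely many blocks, then any values of the other parameters can be \emph{completed} to a legal assignment. Indeed, by recursion on $\eps\in a$, Lemma \ref{correct} lets us choose the correction parameters of level $\eps$ so that \eqref{legal} holds. We make this choice a function of the values at lower levels and of the given values at level $\eps$. Then the completion below any level depends only on the given values below that level.

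\begin{definition}
The name $\dot\psi$ is {\rm settled} if there are $q\supseteq p$, $\gamma<\alpha$, $m\geq1$ and $x\in\Lambda\setminus M$ such that $(q\res\gamma)\cup(q\cap M)$ decides $m\dot\psi(x)$.

It is {\rm reducible} if there are $p'\supseteq p$, $\gamma\in[1,\alpha)$, $m\geq1$ and a $P_\gamma$-name $\dot\varphi$ such that $p'$ forces $m\dot\psi=\dot\varphi$ outside a bounded subset of $\Lambda$.
\end{definition}

\begin{lemma}\label{reducible}
If $\cf(\alpha)=\omega$ or $\dot\psi$ is settled, then $\dot\psi$ is reducible.
\end{lemma}

\begin{proof}
If $\cf(\alpha)=\omega$, choose $\beta\leq\beta_0<\beta_1<\cdots$ cofinal in $\alpha$. Starting from $p$, let $C_n$ be a correction block for $b_n\cap\beta_n$.

Otherwise let $q,\gamma,m,x$ witness that $\dot\psi$ is settled. We may assume that $\gamma\geq\beta$ and, after multiplying $\dot\psi$ and $\dot g$ by $m$, that $m=1$. Put $\beta_n=\gamma$ for all $n$, and start from $q\cap M$. For even $n$ let $C_n$ be a correction block for $b_n\cap\gamma$. For odd $n$ let it be a correction block for $b_n\setminus\gamma$ at $x$, extending the union of $q\res\gamma$ and the current root. Its value $\Theta$ is then constant.

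In both cases every $\eps\in a$ is corrected infinitely often, and the value $\Theta$ of $C_n$ depends only on parameters of level less than $\beta_n$. Let $r$ be the limit of the roots.

Assume that $\dot\psi$ is not reducible. Then for all $p'\supseteq p$, $j<\omega$ and $m\geq1$ there are $y\in\Lambda\setminus M$ and $s^0,s^1\supseteq p'$ such that
\begin{equation}\label{split}
s^0\res\beta_j=s^1\res\beta_j,\qquad s^i\Vdash\dot\psi(y)=v^i,\qquad mv^0\neq mv^1.
\end{equation}
For if not, put $\dot\varphi(y)=mv$ whenever some $s\supseteq p'$ forces $\dot\psi(y)=v$ and $s\res\beta_j$ is in the generic filter. This is well defined by Lemma \ref{basic}(i), and $p'$ forces $m\dot\psi=\dot\varphi$ on $\Lambda\setminus M$.

Fix $\tau_j\in2^j$ so that each finite binary sequence is extended by infinitely many $\tau_j$. Let $z(j)$ be a parameter of level $\beta_j$ with values $0$ and $1$. We build increasing rectangular families $(q_\tau)_{\tau\in2^j}$ with parameters $z(0),\dots,z(j-1)$, together with a null sequence $k$. These families need not be over $M$. Put $q_\emptyset=r$ and $k_0=1$.

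At step $j$ apply \eqref{split} to $q_{\tau_j}$ and $m=j!\,k_{2j}$, obtaining $y_j$, $s^i$ and $v^i_j$. Assign $s^i$ to $\tau_j{}^\frown i$. If $\tau\in2^j$ first differs from $\tau_j$ at $d$, assign $q_\tau\cup s^0\res\beta_d$ to both successors of $\tau$. This is a family. By Lemma \ref{dense}, extend it to a rectangular family whose members all decide $\dot\psi(y_j)$. Put $k_{2j+1}=k_{2j}$, and let $k_{2j+2}$ be a multiple of $(j+1)k_{2j}$ such that
\begin{equation}\label{separate}
j!\,k_{2j}(v^0_j-v^1_j)\notin k_{2j+2}K.
\end{equation}
For $z\in2^\omega$ put $q_z=\lim_jq_{z\res j}$.

Let $a'$ be the set of non-zero rows in $M\setminus a$ used by the $q_z$. Write it as an increasing union of sets $a'_n$ of size less than $\mu$. These rows are not used by any $C_n$. So we can add correction parameters for $a'_n$ to $C_n$, with the corresponding cells, without changing its value $\Theta$. We now form a block system on $a\cup a'$. Block $2j$ is $C_j$ with $q_z\cap M$ added to its members, and block $2j+1$ is $(q_z)_{z\in2^\omega}$ with the point $y_j$.

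Let $t(z)$ be the legal completion of $z$, and put $\sigma(z)=\sum_nk_n\Theta_n(t(z))$. Since $t(z)\res\beta_j$ depends only on $z\res j$, so do the terms with $n\leq2j$. Hence $\sigma$ is continuous. If $z$ extends $\tau_j{}^\frown0$ and $z'$ extends $\tau_j{}^\frown1$, then $j!\,\sigma(z)\neq j!\,\sigma(z')$ by \eqref{separate}. So $\rg(\sigma)$ is large by Lemma \ref{large}(i). But $t(z)\res\beta$ does not depend on $z$, so $f\circ\sigma$ is constant by \eqref{constant}. This contradicts admissibility.
\end{proof}

\begin{lemma}\label{successor}
If $\alpha=\gamma+1$, then $\dot\psi-l\dot\psi_\gamma$ is reducible for some $l\in\Z$.
\end{lemma}

\begin{proof}
Say that $(u,v)\in B^2$ is \emph{realized with root $r$} if there are $x\in\Lambda\setminus M$ and conditions $s^0,s^1\supseteq p$, both defined at $(\gamma,x)$ and forcing values $v^0,v^1$ for $\dot\psi(x)$, such that
\[ s^0\res\gamma=s^1\res\gamma,\quad s^0\cap M=s^1\cap M=r,\quad u=s^1(\gamma,x)-s^0(\gamma,x),\quad v=v^1-v^0. \]
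Treating the $\aleph_1$ pairs one at a time along a smooth sequence in $M$, we find $r\supseteq p$ in $M$ such that every pair realized with a root containing $r$ is also realized with a root contained in $r$. Let $H$ be the set of pairs realized with a root contained in $r$. Then $H=-H$. A correction block for $\{\gamma\}$ extending $r$ shows that every $u\in B$ is the first coordinate of a pair in $H$.

Let $H^*\subseteq K^2$ be the set of all sums $\sum k_nh_n$ with $k$ null and $h_n\in H$. Interleaving sequences shows that $H^*$ is a subgroup. We claim that $(u,v)\in H^*$ and $f(u)=0$ imply $f(v)=0$.

Write $(u,v)=\sum k_nh_n$ and form a block system as follows. Block $3n$ is a correction block for $b_n\cap\gamma$, and block $3n+1$ is one for $\{\gamma\}$. Block $3n+2$ consists of two conditions realizing $h_n$ with a root contained in $r$. All blocks of the last kind share one parameter $z\in\{0,1\}$ of level $\gamma$. Give these three blocks the coefficients $n!$, $n!$ and $k_n$. Take a legal $t$ with $z=0$, and let $t'$ arise by changing $z$ to $1$. Then $t\res\gamma=t'\res\gamma$, and the sum in \eqref{legal} for row $\gamma$ changes by $u$. So $t'$ is legal too, and \eqref{constant} gives $f(v)=0$.

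By the claim, $f(u)\mapsto f(v)$ is a homomorphism from a subgroup of $\Q$ to $\Q$. It is therefore multiplication by a fraction $l/l'$ in lowest terms, with $l'\geq1$. Put $Y=\{l'v-lu:(u,v)\in H\}$. Then $f$ vanishes on all sums $\sum k_ny_n$ with $y_n\in Y\cup\{0\}$. By Lemma \ref{large}(ii), $mY=0$ for some $m\geq1$. Thus $mlB\subseteq ml'K$, and hence $mlK\subseteq ml'K$. As $l$ and $l'$ are coprime, $mK=ml'K$. Since $K$ is full, $l'=1$.

Now take $x\in\Lambda\setminus M$ and a condition $q\supseteq r$ which is defined at $(\gamma,x)$ and decides $\dot\psi(x)$. Let $s\supseteq(q\res\gamma)\cup(q\cap M)$ be any condition with the same two properties. Then $s$ and $q\cup(s\res\gamma)\cup(s\cap M)$ realize a pair with a root containing $r$, so this pair lies in $H$. Consequently $s$ and $q$ force the same value for $m(\dot\psi-l\dot\psi_\gamma)(x)$. This shows that $\dot\psi-l\dot\psi_\gamma$ is settled. It satisfies \eqref{hyp} with the $P_\gamma$-name $\dot g-l\dot e_\gamma$, so Lemma \ref{reducible} applies.
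\end{proof}

\begin{lemma}\label{uncountable}
If $\cf(\alpha)>\omega$ and $\beta=1$, then $\dot\psi$ is settled.
\end{lemma}

\begin{proof}
Put $\theta=\cf(\alpha)$. If $\theta>\mu$, every condition lies in some $P_\gamma$ with $\gamma<\alpha$, and the claim is clear. So let $\theta<\mu$, and assume that $\dot\psi$ is not settled. Fix $x\in\Lambda\setminus M$ and a continuous increasing sequence $\langle\alpha_i:i<\theta\rangle$ cofinal in $\alpha$, with $\alpha_0=1$.

\emph{Step 1: a block whose value can be changed at any level $\alpha_i$.} Start with a rectangular extension of $p$ forcing a value $v$ for $\dot\psi(x)$. We extend it along a smooth sequence of length $\theta$, with one step for each pair $i<\theta$, $m\geq1$. If $q$ is the current condition, then $(q\res\alpha_i)\cup(q\cap M)$ has an extension $s^{i,m}$ forcing $\dot\psi(x)=v+v^{i,m}$, where $mv^{i,m}\neq0$. Pass to a rectangular extension of $q\cup(s^{i,m}\res\alpha_i)\cup(s^{i,m}\cap M)$. Let $q^*$ be the limit of the sequence, and put
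\[ q^{i,m}=s^{i,m}\cup(q^*\res\alpha_i)\cup(q^*\cap M). \]
This condition agrees with $q^*$ below row $\alpha_i$ and on $M$. Take parameters $z_i\in\omega$ of level $\alpha_i$ ($i<\theta$). Assign $q^*$ to $z=0$. To any other $z$ assign $q^{i,z_i}$, where $i$ is least with $z_i\neq0$. This is a block over $M$.

Form a block system in which block $2n$ is a correction block for $b_n$, and block $2n+1$ is the block just described, with separate parameters for each $n$. Let $k_n=n!$. As $\beta=1$, \eqref{constant} gives a single $e\in\Q$ with
\begin{equation}\label{value}
f\Big(\sum_nk_n\Theta_n(t)\Big)=e\quad\text{for all legal }t.
\end{equation}

\emph{Step 2: using the predictions.} Let $E$, $\nu_\zeta$, $h_\zeta$ witness ${\rm BB}(\theta)$, where we identify $\omega_1$ with $B$. For $\zeta\in E$ the set $\{v^{\zeta,m}:m\geq1\}$ is unbounded. By Lemma \ref{large}(ii) there is an assignment $z^\zeta$ to the parameters of the odd blocks, which is zero except at level $\alpha_\zeta$, such that
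\begin{equation}\label{defeat}
f\Big(\sum_nk_{2n}h_\zeta(n)+\sum_nk_{2n+1}\Theta_{2n+1}(z^\zeta)\Big)\neq e.
\end{equation}
It suffices to extend each $z^\zeta$ to a legal assignment in such a way that the parameters of block $2n$ depend only on $\nu_\zeta\res n$. For then the value of block $2n$ is $h(\nu_\zeta\res n)$ for a single function $h$. At a point $\zeta$ where $h$ is predicted correctly, \eqref{value} and \eqref{defeat} contradict each other.

\emph{Step 3: the legal assignments.} Let $\mathcal N$ consist of the $\nu_\zeta$ and of all sequences $\tau^\frown\langle\theta,\theta,\dots\rangle$, where $\tau\in\theta^{<\omega}$ is strictly increasing. For $\nu\in\mathcal N$ and $i<\theta$, obtain $\nu^i\in\mathcal N$ by replacing every entry greater than $i$ by $\theta$. Then $(\nu^i)^j=\nu^j$ for $j\leq i$.

We shall choose functions $w_\eps:(\theta+1)^{<\omega}\to B$ by recursion on $\eps\in a$. They determine assignments $t_\nu$ ($\nu\in\mathcal N$) as follows. On the odd blocks $t_\nu$ is $z^\zeta$ if $\nu=\nu_\zeta$, and zero otherwise. If $\eps\in b_n$ and $\alpha_i\leq\eps<\alpha_{i+1}$, the parameter of level $\eps$ in block $2n$ gets the value $w_\eps(\nu^i\res n)$. Observe that
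\begin{equation}\label{truncate}
t_\nu\res\alpha_{i+1}=t_{\nu^i}\res\alpha_{i+1}.
\end{equation}
For the even blocks this follows from $(\nu^i)^j=\nu^j$. For the odd blocks, note that $\nu_\zeta^i\neq\nu_\zeta$ implies $\zeta>i$, and then $z^\zeta$ vanishes below level $\alpha_{i+1}$.

Let $\eps\in a$ with $\alpha_i\leq\eps<\alpha_{i+1}$, and suppose that the earlier functions have been chosen. Equation \eqref{legal} for row $\eps$ involves only parameters of level at most $\eps$. By \eqref{truncate} it is enough to satisfy it for those $t_\nu$ with $\nu=\nu^i$. Such a $\nu$ is either some $\nu_\zeta$ with $\zeta\leq i$, or it is eventually $\theta$. A sequence of the second kind is determined by any initial segment in which $\theta$ occurs. So by clause (i) of ${\rm BB}(\theta)$ there are numbers $n_\nu$, with $\eps\in b_{n_\nu}$, such that the sets $\{\nu\res n:n\geq n_\nu\}$ are pairwise disjoint for these $\nu$.

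The right-hand side of \eqref{legal} for $t_\nu$ is already determined, and so are the odd terms on the left. Finitely many even terms do not affect the value of $f$. By Lemma \ref{correct} we can therefore define $w_\eps$ on each of the disjoint sets so that the corresponding equation holds. Let $w_\eps$ be $0$ elsewhere. In the end all $t_\nu$ are legal, and the $t_{\nu_\zeta}$ are as required in Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Write $D=W/N$ with $W$ free of rank at most $\mu$. Let $V_\alpha^*$ denote the generic extension by $P_\alpha$. In $V_1^*$ define a homomorphism $\iota:W\to\Q^S$ by $\iota(w)(\delta)=c_\delta(w)$. In $V_\alpha^*$ let $Z_\alpha$ be the subgroup of $\Q^S$ generated by $\rg(\partial)$, by $\iota[N]$ and by the functions whose support is bounded in $\lambda$. Call $g\in\Q^S$ \emph{harmless} in $V_\alpha^*$ if
\[ (\Z g+Z_\alpha)\cap\iota[W\setminus N]=\emptyset. \]

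We have $|P_\alpha|\leq\lambda$ for $\alpha<\lambda^+$. By the chain condition and $2^\lambda=\lambda^+$, the usual bookkeeping gives $P_\eps$-names $\dot g_\eps$ such that every element of $\Q^S$ in $V^*_{\lambda^+}$ is one of the $g_\eps$. Let $e_\eps=g_\eps$ if $g_\eps$ is harmless in $V_\eps^*$, and $e_\eps=0$ otherwise.

We show by induction on $\alpha\in[1,\lambda^+]$ that $P_\alpha$ forces
\begin{equation}\label{invariant}
Z_\alpha\cap\iota[W\setminus N]=\emptyset.
\end{equation}
If this fails, there are $w\in W\setminus N$, $\dot\psi$, $\xi$ and $p$ such that $p$ forces $\partial\dot\psi=\iota(w)$ on $S\setminus\xi$. Choose a model $M$ containing these objects and $\alpha$.

Let $\alpha=1$. Take $x\in\Lambda\setminus M$ and $q\supseteq p$ forcing a value $v$ for $\dot\psi(x)$. Use this single condition as every block, with $a=\emptyset$. Since $w\neq0$, there is $c\in\Hom(W,\Q)$ with $c(w)\neq f(\sum n!\,v)$. Proposition \ref{ladder} now gives a contradiction.

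Let $\alpha>1$. Then \eqref{hyp} holds with $\beta=1$. We use the following remark. Suppose that $\psi'\in B^\Lambda$ and that $m\psi'$ agrees with a function $\varphi\in V_\gamma^*$ outside a bounded set. In $V_\gamma^*$ choose $\varphi'\in B^\Lambda$ with $m\varphi'(x)=\varphi(x)$ whenever this equation is solvable. As $\Q$ is torsion-free, $\partial\psi'=\partial\varphi'$ outside a bounded set.

If $\alpha$ is a limit, then $\dot\psi$ is reducible by Lemmas \ref{reducible} and \ref{uncountable}. By the remark, some condition forces $\iota(w)\in Z_\gamma$ for some $\gamma<\alpha$, contrary to the induction hypothesis. If $\alpha=\gamma+1$, then by Lemma \ref{successor} and the remark some condition forces $\iota(w)-le_\gamma\in Z_\gamma$. But $e_\gamma$ is harmless in $V_\gamma^*$, either by its choice or, if it is $0$, by the induction hypothesis. This proves \eqref{invariant}.

Work in $V^*_{\lambda^+}$ and put $Z=Z_{\lambda^+}$. By \eqref{invariant}, $\iota$ embeds $D$ in $\Q^S/Z$. Consider any $g=g_\eps\in\Q^S$. If $g$ was harmless in $V_\eps^*$, then $g=\partial\psi_\eps$. If not, then a multiple of $g+Z$ is a non-zero element of the image of $D$, and in particular $g\notin Z$. It follows that $Z=\rg(\partial)$ and that the image of $D$ is essential in $\Q^S/Z$. Being divisible, it is the whole group.
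\end{proof}

\section{Application to Kulikov's question}

We can now determine the groups of extensions in our model.

\begin{theorem}\label{main}
If ZFC is consistent, then so is ZFC $+$ CH together with the statement that a group is a group of extensions if and only if it is cotorsion.
\end{theorem}

\begin{proof}
Groups of extensions are always cotorsion \cite[\S54]{F}. For the converse, work in the model of Theorem \ref{forcing}. Write a cotorsion group as $R\oplus D$, with $R$ reduced cotorsion and $D$ divisible. Let $K$ be the full group given by Lemma \ref{reduction} for $R$. By Theorem \ref{forcing}, $D\cong\Ext(A,\ker f)$ for an epimorphism $f:K\to\Q$ and a torsion-free group $A$. So $R\oplus D$ is a group of extensions.
\end{proof}

\begin{corollary}\label{closed}
In the model of Theorem \ref{forcing}, the class of groups of extensions is closed under finite direct sums, arbitrary direct products, extensions and epimorphic images.
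\end{corollary}

\begin{proof}
The class of cotorsion groups has these closure properties.
\end{proof}

\begin{corollary}
If ZFC is consistent, then Question \ref{question} is undecidable in ZFC, and even in ZFC $+$ CH.
\end{corollary}

\begin{proof}
By Corollary \ref{closed} it remains to give a counterexample under $V=L$. The group $R=\prod_p\Z/p\Z$ is $\Ext(\bigoplus_p\Z/p\Z,\Z)$. Let $D$ be the $\Q$-vector space of dimension $\aleph_\omega$. Since $D$ is injective, it is an epimorphic image of $J_2^{\aleph_\omega}$, and the kernel $B'$ satisfies $\Ext(\Q,B')\cong\Hom(\Q,D)\cong D$. So $R$ and $D$ are groups of extensions.

Suppose that $C=R\oplus D\cong\Ext(A,B)$, where we may take $B$ reduced. For every prime $p$,
\[ \Z/p\Z\cong C/pC\cong\Ext(A[p],B)\cong(B/pB)^{\dim A[p]}, \]
so $B/pB\cong\Z/p\Z$. The $p$-component of $\tor(B)$ is then reduced with a finite basic subgroup, and hence finite. For $y\in\bigcap_nnB$ the sets $\{y'\in n!B:py'=y\}$ are finite, non-empty and decreasing, so they have a common element. Thus $\bigcap_nnB$ is divisible and therefore $0$. Hence $B$ embeds in the product of the finite groups $B/nB$, and $|B|\leq\aleph_1$. Since $|C|=\aleph_\omega$, this contradicts Proposition \ref{inL}.
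\end{proof}

Our forcing does not preserve GCH. We do not know whether a positive answer to Kulikov's question is consistent with GCH.

\end{document}
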